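\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\tikzset{>=latex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathbf i}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Dgt}{\mathfrak D}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lb}{\mathbf L}
\newcommand{\slg}{\mathfrak{sl}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Cluster realization of $U_q(\slg_{n+1})$: a short proof]{A short proof of the cluster realization of $U_q(\slg_{n+1})$ and of its $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

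\begin{abstract}
Schrader and Shapiro embedded the Drinfeld double of the Borel subalgebra of $U_q(\slg_{n+1})$ into the quantum cluster algebra of a punctured disk, and identified the braiding with the half Dehn twist of a twice punctured disk. We give a short proof of both theorems. All the commutation relations we need follow from one telescoping identity along a row of the quiver. The proof uses no root vectors, PBW bases, pentagon identity, or changes of reduced word.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{SS19}, Schrader and Shapiro wrote the Drinfeld double $\Dgt_n$ of the Borel subalgebra of $U_q(\slg_{n+1})$ in the Fock--Goncharov coordinates of a punctured disk. For $n=1$ the quiver is an oriented $4$-cycle, and the formulas, which go back to Faddeev~\cite{Fad99}, are
\begin{align*}
E&\mapsto \ii(X_1+qX_1X_2), & K&\mapsto q^2X_1X_2X_3,\\
F&\mapsto \ii(X_3+qX_3X_4), & K'&\mapsto q^2X_3X_4X_1,
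\end{align*}
where $\ii=\sqrt{-1}$. In general $E_i$ goes to a sum of monomials $\ii X_{e_a}$, one for each arrow $a$ in the $i$-th row of the quiver. Their paper has two main theorems. The first~\cite[Theorem~4.4]{SS19} says that this map is an injective homomorphism whose image is Laurent in every cluster chart. The second~\cite[Theorem~7.1]{SS19} extends a result of Kashaev~\cite{Kas01} and says that the $R$-matrix acts as the half Dehn twist of a twice punctured disk. We reprove both in full, as Theorems~\ref{thm-embed} and~\ref{thm-main}.

The original proof of injectivity finds the leading terms of all PBW monomials. The original proof of the second theorem starts from the product formula for the $R$-matrix over positive roots, expands the root vectors in cluster coordinates, and removes the non-simple roots by an induction based on the pentagon identity. Ip~\cite{Ip18} extended the torus embedding and the $R$-matrix theorem to all finite types, using positive representations and changes of reduced word. Goncharov and Shen~\cite{GS19} gave a uniform geometric construction, which rests on their cluster structure on moduli spaces of $G$-local systems. Shen~\cite{She22} then determined the image in types $ADE$, and Ip and Ye~\cite{IY23} showed that the generators are polynomial in every chart. These works prove more than we do. Our aim is only to make the two theorems of~\cite{SS19} easy to check.

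The starting point is a formula for the skew form $\eps$ of the quiver. For every exponent vector $x$,
$$
\eps(e_a,x)=\rho_a(x)+\text{a boundary term},
$$
where $\rho_a(x)$ is the alternating sum of the coordinates of $x$ around the unit rhombus with short diagonal $a$. The relations of $\Dgt_n$ and the Laurent property are read off from it. Injectivity follows because the relevant kernel is stable under Lusztig's skew derivations. The same formula shows that the half Dehn twist moves one word across another, with a mutation whenever two letters of the same colour cross. The resulting product of quantum dilogarithms solves the same first order equations as the quasi $R$-matrix, so the two are equal.

Besides the definitions and the basic structure of $\Dgt_n$, we quote two general results: the upper bound theorem of Berenstein and Zelevinsky (Theorem~\ref{thm-BZ}) and the nondegeneracy of Lusztig's form (Theorem~\ref{thm-L}). They take the place of the quantum Laurent phenomenon and the PBW theorem, which are quoted in~\cite{SS19}. No result of~\cite{SS19} is assumed.

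Most of the ingredients have a history, and our contribution is the short route through them. The forms $\rho_a$ define the hives of Knutson and Tao~\cite{KT99} and the tropical potential of~\cite{GS15}; in~\cite{SS19} they are used to recover PBW exponents. Sums of $q$-commuting monomials satisfying the Serre relations are Feigin's homomorphisms, whose kernels were described by Berenstein~\cite{Ber96}. Splitting the generators between two triangles is a form of Kashaev's Heisenberg double construction~\cite{Kas97}; compare~\cite{Ip18,GS19,Ip20}. The one-step test for the Laurent property is standard, and is used in a closely related setting in~\cite{WZ26}. Realizing mutations by shuffles of two words comes from double Bruhat cells~\cite{BFZ05,FG06b}; see also~\cite{GS19,SW21}. Finally, formula~\eqref{Ber} is a case of~\cite[Proposition~0.3]{Ber96}, and we include a direct proof. Its analytic counterparts, and their relation to the flip, appear in~\cite{DSSV25,DJM26}.

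Sections~\ref{sect-cluster}--\ref{sect-qgroups} fix conventions. Section~\ref{sect-embed} contains the rhombus formula and the embedding theorem. Section~\ref{sect-twist} describes the half Dehn twist, Sections~\ref{sect-R} and~\ref{sect-factor} identify it with the braiding, and Section~\ref{sect-compare} matches our formulas with the earlier ones.

\section{Quantum tori and mutations}
\label{sect-cluster}

A \emph{quiver} is a finite set $I$ of vertices, each frozen or mutable, with a skew form $\eps$ on $L=\Z^I$. We identify vertices with basis vectors, and write $x_v$ for the coordinates of $x\in L$. An arrow $u\to v$ of weight $d$ contributes $d$ to $\eps(u,v)$. The number $\eps(u,v)$ lies in $\frac12\Z$, and it is an integer unless both vertices are frozen. The \emph{quantum torus} $T$ has the $\Z[q^{\pm1/2}]$-basis $X_x$, $x\in L$, with
$$
X_xX_y=q^{-\eps(x,y)}X_{x+y}.
$$

The quantum dilogarithm $\Psi(z)=\prod_{k\ge0}(1+q^{2k+1}z)^{-1}$ is a power series in $z$ over $\mathbb Q(q)$, and satisfies
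\begin{equation}
\label{Psi}
\Psi(q^2z)=(1+qz)\Psi(z),\qquad \Psi(u)\Psi(v)=\Psi(u+v)\ \text{ if }\ vu=q^2uv.
\end{equation}
If $\eps(L,\gamma)\subset\Z$, conjugation by $\Psi(X_\gamma)$ is therefore an automorphism of the skew field $\Frac T$:
\begin{equation}
\label{Ad}
\Ad_{\Psi(X_\gamma)}(X_x)=X_x\,\Psi\big(q^{2\eps(x,\gamma)}X_\gamma\big)\,\Psi(X_\gamma)^{-1}.
\end{equation}

A quantum mutation is a monomial transformation followed by such a conjugation~\cite{FG09}. Accordingly, we record a \emph{seed} as a basis $\beta\colon I\to L$ together with an automorphism $\Phi$ of $\Frac T$. Its exchange matrix is $\eps(\beta(u),\beta(v))$, and its cluster variables are $\Phi(X_{\beta(u)})$. The initial seed has $\beta(u)=u$ and $\Phi=\mathrm{id}$. Mutation at a mutable vertex $v$, with $\gamma=\beta(v)$, gives the seed
\begin{equation}
\label{mut}
\beta'(u)=\begin{cases}-\gamma,&u=v,\\ \beta(u)+\max\big(0,\eps(\gamma,\beta(u))\big)\,\gamma,&u\ne v,\end{cases}
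\qquad \Phi'=\Phi\circ\Ad_{\Psi(X_\gamma)}.
\end{equation}
The \emph{quantum cluster algebra} $\Lb$ is the intersection of the charts $\Phi(T)$ over all seeds reached by mutations.

\begin{theorem}[{\cite[Theorem 5.1]{BZ05}}]
\label{thm-BZ}
An element of $T$ that lies in $\Ad_{\Psi(X_v)}(T)$ for every mutable vertex $v$ lies in $\Lb$.
\end{theorem}

In~\cite{BZ05} this is phrased in $\mathcal A$-coordinates. The translation is the usual framing, attributed in~\cite{SS19} to Shen. Add a frozen vertex $v^*$ and an arrow $v\to v^*$ for each mutable $v$. The $v^*$, together with a basis of the vectors orthogonal to all mutable vertices, form a basis of the enlarged lattice. This basis is a quantum seed in the sense of~\cite{BZ05}, with parameter $q^{-1}$, whose exchange matrix has the mutable vertices as its columns. Its charts are those of the enlarged quiver, and each of them meets $\Frac T$ in the corresponding chart of the original quiver.

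From now on we extend scalars to $\C(q^{1/2})$.

\section{Quivers of triangulated surfaces}
\label{sect-conf}

We follow~\cite{FG06a}. Put $m=n+1$. Subdivide an equilateral triangle into $m^2$ unit triangles, and label the lattice points by $(i,s)$, $0\le s\le i\le m$. The point $(i,s)$ lies in the $i$-th horizontal row and has abscissa $s-i/2$. The quiver of the triangle has all these points except the three corners as vertices, and its arrows are
\begin{equation}
\label{arrows}
(i,s)\to(i,s+1),\qquad (i,s)\to(i+1,s),\qquad (i,s)\to(i-1,s-1).
\end{equation}
Arrows along a side have weight $\frac12$, and the others have weight $1$; see Figure~\ref{fig-triangle}. The quiver is invariant under rotations of the triangle. For a triangulated surface one glues these quivers along the inner edges and adds the skew forms. The vertices on the boundary of the surface are frozen.

\begin{figure}[ht]
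\centering
\begin{tikzpicture}[x=1.1cm,y=0.95cm,ar/.style={->,thick,shorten >=3pt,shorten <=3pt}]
\fill[gray!25] (-1,2)--(-0.5,3)--(0,2)--(-0.5,1)--cycle;
\draw[gray!50] (0,0)--(-2,4)--(2,4)--cycle;
\foreach \i/\s in {1/0,2/0,2/1,3/0,3/1,3/2}{
 \draw[ar] ({\s-\i/2},\i)--({\s+1-\i/2},\i);
 \draw[ar] ({\s+1-\i/2},\i)--({\s+0.5-\i/2},{\i+1});
 \draw[ar] ({\s+0.5-\i/2},{\i+1})--({\s-\i/2},\i);}
\foreach \i in {1,2}{
 \draw[ar,dashed] ({-\i/2},\i)--({-\i/2-0.5},{\i+1});
 \draw[ar,dashed] ({\i-2},4)--({\i-1},4);
 \draw[ar,dashed] ({\i/2+0.5},{\i+1})--({\i/2},\i);}
\node at (-0.5,2.25) {\small $a$};
\node[below] at (0,0) {\small $(0,0)$};
\node[left] at (-2,4) {\small $(m,0)$};
\node[right] at (2,4) {\small $(m,m)$};
\end{tikzpicture}
\caption{The quiver of a triangle for $m=4$, and the rhombus of an arrow $a$.}
\label{fig-triangle}
\end{figure}

A \emph{flip} of a diagonal is the following sequence of mutations. Draw the quadrilateral as a lattice parallelogram whose $i$-th row has $m-i$ unit segments to the left of the diagonal and $i$ to the right. At step $t=1,\dots,n$, mutate in each row $i$ at the vertices lying
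\begin{equation}
\label{flip}
\begin{gathered}
h-g\ \text{ places to the right of the diagonal, where}\\
1\le g\le m-i,\qquad 1\le h\le i,\qquad g+h=t+1.
\end{gathered}
\end{equation}
The order within a step is immaterial. These vertices are the centres of the squares of the inscribed $t\times(m-t)$ rectangle used in~\cite[Section~2]{SS19}.

\section{The quantum group and its skew derivations}
\label{sect-qgroups}

Let $(C_{ij})$ be the Cartan matrix of type $A_n$. The algebra $\Dgt_n$ is generated by $E_i$, $F_i$ and commuting invertible elements $K_i$, $K_i'$, for $1\le i\le n$. Conjugation by $K_i$ multiplies $E_j$ by $q^{C_{ij}}$ and $F_j$ by $q^{-C_{ij}}$, and conjugation by $K_i'$ does the opposite. Furthermore,
$$
[E_i,F_j]=\delta_{ij}(q-q^{-1})(K_i-K_i'),
$$
and the $E_i$, as well as the $F_i$, satisfy the Serre relations
\begin{align*}
E_i^2E_j-(q+q^{-1})E_iE_jE_i+E_jE_i^2&=0\quad\text{if }|i-j|=1,\\
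[E_i,E_j]&=0\quad\text{if }|i-j|>1.
\end{align*}
The quotient by the relations $K_iK_i'=1$ is $U_q(\slg_{n+1})$. We have the triangular decomposition $\Dgt_n=U^+\otimes U^0\otimes U^-$. Here $U^+$ and $U^-$ are generated by the $E_i$ and the $F_i$ subject only to the Serre relations, and $U^0$ is the ring of Laurent polynomials in the $K_i,K_i'$.

Lusztig's skew derivations $\partial_i\colon U^-\to U^-$ are given by
\begin{equation}
\label{Leibniz}
\partial_i(F_j)=\delta_{ij},\qquad \partial_i(yz)=\partial_i(y)\,z+(K_i^{-1}yK_i)\,\partial_i(z).
\end{equation}
By induction on the degree, $[E_i,y]\in(q-q^{-1})K_i\,\partial_i(y)+U^-K_i'$ for all $y\in U^-$.

\begin{theorem}[{\cite[1.2.15 and 33.1.3]{Lus93}}]
\label{thm-L}
An element of $U^-$ annihilated by all the $\partial_i$ is a scalar.
\end{theorem}

The universal $R$-matrix~\cite{Dri86}, \cite[Chapter~4]{Lus93} has the form
$$
\Rc=\bar\Rc\,\Kc,\qquad \Kc=q^{\sum (C^{-1})_{ij}H_i\otimes H_j'},\qquad K_i=q^{H_i},\quad K_i'=q^{H_i'},
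$$
where $\bar\Rc=1+\sum_{d\ge1}\bar\Rc_d$ and $\bar\Rc_d\in U^+\otimes U^-$ has degree $d$ in each factor. It intertwines the coproduct $\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ with its opposite. Since $\Kc\Delta(E_i)\Kc^{-1}=E_i\otimes K_i'+1\otimes E_i$, this means
$$
[1\otimes E_i,\bar\Rc]=\bar\Rc\,(E_i\otimes K_i')-(E_i\otimes K_i)\,\bar\Rc .
$$
Comparing the terms that contain $K_i$, we get the only property of $\bar\Rc$ that we need:
\begin{equation}
\label{ode}
(1\otimes\partial_i)\,\bar\Rc=-\frac{E_i\otimes1}{q-q^{-1}}\;\bar\Rc .
\end{equation}

\section{The embedding theorem}
\label{sect-embed}

Take a disk with marked points $N$, $S$ at the top and bottom of its boundary, and a puncture $p$. The edges $Sp$ and $Np$ cut it into a left and a right triangle. In each we place the corner $(0,0)$ at $S$. Thus the points $(i,i)$ and $(m,s)$ of the left triangle are glued to the points $(i,0)$ and $(m,m-s)$ of the right one. The frozen vertices are $l_i=(i,0)$ on the left and $r_i=(i,i)$ on the right. Write $L$, $\Dc_n$ and $\Lb_n$ for the lattice, the quantum torus and the quantum cluster algebra of this quiver.

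For $1\le i\le n$, the \emph{$E_i$-row} is the path from $l_i$ to $r_i$ that runs along the $i$-th row of the left triangle and then of the right one. The \emph{$F_i$-row} is the path from $r_i$ to $l_i$ that runs parallel to $Sp$ in both triangles. The $E$-rows partition the vertices not on $Np$, and the $F$-rows partition those not on $Sp$. Rotation of the disk by $180^\circ$ preserves the quiver and exchanges the $E_i$-row with the $F_{m-i}$-row.

Let $A_i$ and $B_i$ be the sets of arrows of the $E_i$-row and the $F_i$-row. We say that these arrows have \emph{colour} $i$. For $a\in A_i$, let $e_a\in L$ be the sum of the vertices of its row up to and including the tail of $a$, and let $k_i$ be the sum of the whole row. Define $f_b$, for $b\in B_i$, and $k_i'$ in the same way from the $F_i$-row.

\begin{theorem}[Schrader--Shapiro]
\label{thm-embed}
The formulas
$$
E_i\mapsto\ii\sum_{a\in A_i}X_{e_a},\qquad F_i\mapsto\ii\sum_{b\in B_i}X_{f_b},\qquad K_i\mapsto X_{k_i},\qquad K_i'\mapsto X_{k_i'}
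$$
define an injective homomorphism $\iota\colon\Dgt_n\to\Lb_n$.
\end{theorem}

We first compute the skew form, and then prove the three assertions of the theorem in Propositions~\ref{prop-hom}, \ref{prop-upper} and~\ref{prop-inj}. For an arrow $a\colon(i,s)\to(i,s+1)$ of an $E$-row, define in the coordinates of its triangle
$$
\rho_a(x)=x_{i,s}+x_{i,s+1}-x_{i-1,s}-x_{i+1,s+1},
$$
where $x$ is taken to vanish at the corners. The two points with a minus sign lie directly below and above the midpoint of $a$. Put $\wt_j(x)=x_{l_j}-x_{r_j}$.

\begin{lemma}[Rhombus formula]
\label{lem-rhombus}
For $a\in A_i$ and $x\in L$,
$$
\eps(e_a,x)=\rho_a(x)-\tfrac12\sum_jC_{ij}\,x_{l_j},\qquad
\eps(k_i',x)=-\eps(k_i,x)=\tfrac12\sum_jC_{ij}\wt_j(x).
$$
\end{lemma}

\begin{proof}
Work first in one triangle, and write $\rho_s$ for $\rho_{(i,s)\to(i,s+1)}(x)$. By~\eqref{arrows}, for $0<s<i$,
\begin{align*}
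\eps((i,0),x)&=x_{i,1}-x_{i+1,1}+\tfrac12(x_{i+1,0}-x_{i-1,0})
 =\rho_0-\tfrac12\textstyle\sum_jC_{ij}x_{j,0},\\
\eps((i,s),x)&=x_{i,s+1}+x_{i+1,s}+x_{i-1,s-1}-x_{i,s-1}-x_{i-1,s}-x_{i+1,s+1}\\
 &=\rho_s-\rho_{s-1},\\
\eps((i,i),x)&=x_{i+1,i}-x_{i,i-1}+\tfrac12(x_{i-1,i-1}-x_{i+1,i+1})
 =-\rho_{i-1}+\tfrac12\textstyle\sum_jC_{ij}x_{j,j}.
\end{align*}
Now sum along the $E_i$-row. The $\rho$'s telescope, and the two terms from the edge $Sp$ cancel. This gives the formulas for $e_a$ and $k_i$, and rotation gives the one for $k_i'$.
\end{proof}

Write $A=\bigsqcup A_i=A^1\sqcup A^2$, where $A^1$ consists of the arrows in the left triangle. Order $A$ by putting $A^1$ before $A^2$ and sorting each block by the abscissa of the midpoint, with ties broken arbitrarily. The rotation transports the blocks, the abscissas and the order to $B=\bigsqcup B_i=B^1\sqcup B^2$. In particular, $B^1$ lies in the right triangle.

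\begin{cor}
\label{cor-pair}
Let $a\in A_i$.
\begin{enumerate}
\item[(a)] $\eps(e_a,k_j)=\frac12C_{ij}$, and $\eps(e_a,e_{a'})=\frac12C_{ij}$ for all $a'\in A_j$ with $a<a'$.
\item[(b)] For a mutable vertex $v$, we have $\eps(e_a,v)=1$ if $v$ is an end of $a$, and $\eps(e_a,v)\le0$ otherwise.
\item[(c)] For $b\in B$, the number $\eps(e_a,f_b)$ is $1$ if $b$ starts where $a$ ends, is $-1$ if $b$ ends where $a$ starts, and is $0$ otherwise.
\end{enumerate}
By rotation, {\rm(a)} and {\rm(b)} also hold with $B,f,k'$ in place of $A,e,k$.
\end{cor}

\begin{proof}
(a) The vertices of the rhombus of $a$ that lie in the $E_j$-row have total sign $C_{ij}$, and none of them comes after the tail of $a'$. Hence $\rho_a(k_j)=\rho_a(e_{a'})=C_{ij}$, while the boundary term is $-\frac12C_{ij}$.

(b) Here $\eps(e_a,v)=\rho_a(v)$.

(c) Here $\eps(e_a,f_b)=\rho_a(f_b)$. The rhombus has two sides parallel to $Sp$. One leaves the head of $a$, the other enters the tail of $a$, and each joins vertices of opposite signs. Such a side either belongs to $B$ or lies on $Sp$. So $f_b$ has equal coordinates at its two ends, unless the side is $b$ itself, in which case $f_b$ is $1$ at the tail and $0$ at the head.
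\end{proof}

Put $w_a=\ii X_{e_a}$. Part (a) says that
\begin{equation}
\label{Feigin}
w_{a'}w_a=q^{C_{ij}}w_aw_{a'}\qquad\text{for } a\in A_i,\ a'\in A_j,\ a<a'.
\end{equation}

\begin{prop}
\label{prop-hom}
The map $\iota\colon\Dgt_n\to\Dc_n$ is a well-defined homomorphism.
\end{prop}

\begin{proof}
The relations involving conjugation by $K_i$ and $K_i'$ follow from the second formula of Lemma~\ref{lem-rhombus}.

The Serre relations follow from~\eqref{Feigin} alone. This is clear for $|i-j|>1$. If $|i-j|=1$, fix a summand $w$ of $\iota(E_j)$, and write $E=\iota(E_i)=Y+Z$, where $Y$ collects the summands before $w$ and $Z$ those after it. Then $ZY=q^2YZ$, $Yw=qwY$ and $Zw=q^{-1}wZ$. Therefore
$$
Ew-q^{-1}wE=(1-q^{-2})Yw\qquad\text{and}\qquad E\cdot Yw=q\,Yw\cdot E,
$$
which together give $E^2w-(q+q^{-1})EwE+wE^2=0$. Now sum over $w$. Rotation gives the relations for the $F_i$.

By Corollary~\ref{cor-pair}(c), the commutator $[\iota(E_i),\iota(F_j)]$ is a sum over the common vertices $v$ of the two rows. Let $y$ be the sum of $v$ and the vertices preceding it in each of the two rows. The pair ($a$ entering $v$, $b$ leaving $v$) contributes $(q-q^{-1})X_y$. The pair ($b$ entering $v$, $a$ leaving $v$) contributes $-(q-q^{-1})X_y$. These cancel unless $v$ is frozen, which forces $i=j$. At $r_i$ only the first pair exists, and $y=k_i$. At $l_i$ only the second exists, and $y=k_i'$.
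\end{proof}

\begin{prop}
\label{prop-upper}
The image of $\iota$ lies in $\Lb_n$.
\end{prop}

\begin{proof}
Let $v$ be mutable, and let $T'$ be the chart obtained by mutating at $v$. By~\eqref{Psi} and~\eqref{Ad}, $T'$ contains $X_x$ if $\eps(x,v)\le0$, and it contains $X_x+X_{x+v}$ if $\eps(x,v)=1$. The first case covers $X_{\pm k_i}$, and by Corollary~\ref{cor-pair}(b) it covers $X_{e_a}$ whenever $v$ is not an end of $a$. The remaining terms of $\sum_{a\in A_i}X_{e_a}$, if any, are $X_{e_a}+X_{e_a+v}$ with $a$ entering $v$, and this is the second case. Rotation treats $F_i$ and $K_i'$, and Theorem~\ref{thm-BZ} applies.
\end{proof}

\begin{prop}
\label{prop-inj}
The kernel of $\iota$ is zero.
\end{prop}

\begin{proof}
Split $\iota(E_i)=E_i^1+E_i^2$ and $\iota(F_i)=F_i^1+F_i^2$ according to the blocks of $A$ and $B$. As the Serre relations used only~\eqref{Feigin}, there are homomorphisms $\phi_\pm\colon U^\pm\to\Dc_n$ with $\phi_+(E_i)=E_i^1$ and $\phi_-(F_i)=F_i^1$. The commutator computation in Proposition~\ref{prop-hom}, restricted to the right triangle, gives $[E_i^2,F_j^1]=\delta_{ij}(q-q^{-1})X_{k_i}$. By~\eqref{Leibniz},
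$$
[E_i^2,\phi_-(y)]=(q-q^{-1})\,X_{k_i}\,\phi_-(\partial_iy)\qquad\text{for all }y\in U^-.
$$
So $\ker\phi_-$ is stable under all $\partial_i$. A nonzero element of least degree in it would be a scalar by Theorem~\ref{thm-L}, which is impossible. Hence $\phi_-$ is injective, and by rotation so is $\phi_+$.

Let $x$, $\kappa$, $y$ run through bases of $U^+$, $U^0$, $U^-$ consisting of monomials in the generators. Give degree $1$ to the $2n$ vertices on $Sp$ and $Np$, degree $-1$ to the $l_i$, and degree $0$ to all other vertices. Then $k_i$ and $k'_i$ have degree $0$, and $E_i^1,E_i^2,F_i^1,F_i^2$ have degrees $-1,0,0,1$. The component of lowest degree in $\iota(x\kappa y)$ is therefore
$$
\phi_+(x)\,\iota(\kappa)\,\phi_-(y).
$$
The exponents of the three factors lie in three sublattices, spanned respectively by the vertices strictly to the left of $Sp\cup Np$, by the $k_i$ and $k_i'$, and by the vertices strictly to the right. The sum of these sublattices is direct, since each of the $2n$ rows meets $Sp\cup Np$ in a single vertex, and these vertices are distinct. Thus the lowest components are linearly independent, and so are the elements $\iota(x\kappa y)$.
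\end{proof}

The last paragraph works unchanged modulo the central elements $X_{k_i+k_i'}-1$, which are homogeneous, if $\kappa$ runs through the monomials in the $K_i^{\pm1}$ only. This gives the following.

\begin{cor}
The algebra $U_q(\slg_{n+1})$ embeds into the quotient of $\Lb_n$ by the relations $X_{k_i+k_i'}=1$.
\end{cor}

\section{The half Dehn twist}
\label{sect-twist}

Glue the right side of one copy of the punctured disk to the left side of a second copy. We obtain a disk with punctures $p_1,p_2$. Its quantum torus $\Zc_n$ is a subalgebra of $\Dc_n\otimes\Dc_n$. In the lattice $L\oplus L$, the glued vertices are $(r_i,l_i)$, and the others have the form $(v,0)$ or $(0,v)$.

Cut this disk along $Sp_1$ and $Np_2$, and draw it as the rectangle $[0,2m]\times[0,m]$. The triangulation becomes the first one in Figure~\ref{fig-Dehn}. The vertices of the quiver are the integer points other than the six labelled ones, with the top and bottom sides folded in half. For $1\le i\le n$, the $i$-th row of the rectangle is the $F_i$-row of the first copy, read backwards, followed by the $E_i$-row of the second. We label each triangle by the block of arrows that it carries.

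\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.08cm,y=1.08cm]
\foreach \d in {0,3,6,9}{
 \draw[thick] (\d,0) rectangle ({\d+2},1);
 \node[below] at (\d,0) {\tiny $S$};
 \node[below] at ({\d+1},0) {\tiny $p_1$};
 \node[below] at ({\d+2},0) {\tiny $S$};
 \node[above] at (\d,1) {\tiny $N$};
 \node[above] at ({\d+1},1) {\tiny $p_2$};
 \node[above] at ({\d+2},1) {\tiny $N$};}
\foreach \d in {2.25,5.25,8.25}{\draw[->] (\d,0.5)--({\d+0.5},0.5);}
\draw (1,0)--(0,1)--(2,0)--(1,1);
\draw (3,1)--(4,0)--(4,1)--(5,0);
\draw (6,0)--(7,1)--(7,0)--(8,1);
\draw (10,1)--(9,0)--(11,1)--(10,0);
\node at (1,-0.7) {\small $B^2B^1A^1A^2$};
\node at (4,-0.7) {\small $B^2A^1B^1A^2$};
\node at (7,-0.7) {\small $A^1B^2A^2B^1$};
\node at (10,-0.7) {\small $A^1A^2B^2B^1$};
\end{tikzpicture}
\caption{The four flips. The middle arrow stands for two of them, and the triangles are listed from left to right.}
\label{fig-Dehn}
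\end{figure}

The four flips in the figure are those of~\cite[Section~6]{SS19}. Together they consist of $M=4\binom{n+2}3$ mutations $\mu_1,\dots,\mu_M$. In the last triangulation the long diagonal again separates two once punctured disks. The left one contains $p_2$, and its horizontal rows circle $S$, so they are its $E$-rows. The right one contains $p_1$, and its horizontal rows circle $N$, so they are its $F$-rows.

The half Dehn twist fixes the boundary and carries the two original copies onto these two disks. It therefore induces the following bijection $\sigma$ from the vertices of the first quiver to those of the last.
\begin{itemize}
\item The $E_i$-row of the first copy, followed by the $F_i$-row of the second read backwards, goes in order to the $i$-th row of the rectangle.
\item A vertex $(v,0)$ on $Np_1$ goes to $(0,v)$ on $Np_2$, and a vertex $(0,v)$ on $Sp_2$ goes to $(v,0)$ on $Sp_1$.
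\end{itemize}

\section{The $R$-matrix as a cluster transformation}
\label{sect-R}

We let $\Rc$ act through $\iota\otimes\iota$. Conjugation by $\bar\Rc$ takes place in the skew field of formal Laurent series with respect to the total degree in the cluster variables, which contains $\Frac(\Dc_n\otimes\Dc_n)$. In $\Kc$, the elements $H_i$ and $H_i'$ stand for the base $q$ logarithms of $X_{k_i}$ and $X_{k_i'}$. By Lemma~\ref{lem-rhombus},
$$
[H_i,X_x]=-[H_i',X_x]=\sum_jC_{ij}\wt_j(x)\,X_x .
$$
Hence $\Ad_\Kc$ sends $X_x\otimes1$ to $X_x\otimes X_{\sum\wt_j(x)k_j'}$, and $1\otimes X_y$ to $X_{-\sum\wt_j(y)k_j}\otimes X_y$. If $P$ denotes the exchange of tensor factors, then $P\circ\Ad_\Kc$ is the monomial map $X_z\mapsto X_{\tau(z)}$, where
\begin{equation}
\label{tau}
\tau(x,y)=\Big(y+\sum_j\wt_j(x)k_j',\ \ x-\sum_j\wt_j(y)k_j\Big).
\end{equation}

\begin{theorem}[Schrader--Shapiro]
\label{thm-main}
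The map $P\circ\Ad_\Rc$ restricts to an automorphism of $\Frac\Zc_n$, and this automorphism is $\mu_M\cdots\mu_1\circ\sigma$. That is, it sends each generator $X_v$ of $\Zc_n$ to the cluster variable at the vertex $\sigma(v)$ in the seed produced by the four flips.
\end{theorem}

Mutations are birational, so the skew field is the setting in which the statement in~\cite{SS19} is to be read. Put
$$
G=\prod_{a\in A}\ \prod_{b\in B_{i(a)}}\Psi\big(X_{(f_b,\,e_a)}\big),
$$
where $i(a)$ is the colour of $a$, and both products increase from left to right.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-factor} gives $P(\bar\Rc)=G$, so $P\circ\Ad_\Rc$ sends $X_v$ to $\Ad_G(X_{\tau(v)})$. By the next proposition this is the required cluster variable. The cluster variables of any seed generate $\Frac\Zc_n$.
\end{proof}

\begin{prop}
\label{prop-shuffle}
The four flips produce the seed $(\beta,\Phi)$ with $\beta(\sigma(v))=\tau(v)$ for all $v$, and $\Phi=\Ad_G$.
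\end{prop}

\begin{proof}
A \emph{shuffle} is a word $W$ that contains every letter of $A\sqcup B$ once, with $A$ in increasing and $B$ in decreasing order. Put $z_a=(0,e_a)$ and $z_b=(-f_b,0)$. If $c_1,\dots,c_{2m}$ are the letters of colour $i$ in $W$, from left to right, form the list
\begin{equation}
\label{list}
(-k_i',0),\quad z_{c_1},\ \dots,\ z_{c_{2m}},\quad (0,k_i).
\end{equation}
Let $\beta_W$ assign the $2m+1$ consecutive differences of this list, each entry minus the previous one, to the vertices of the $i$-th row of the rectangle. For $v$ on the top or bottom side, put $\beta_W(v)=v$. For the shuffle $W=BA$ this is the initial basis.

\smallskip
\emph{Step 1: a swap is a mutation.} Replace two adjacent letters $ba$ of $W$ by $ab$. If their colours differ, $\beta_W$ does not change. Suppose both have colour $i$, and let $\gamma=z_a-z_b=(f_b,e_a)$ be the vector between them. By Corollary~\ref{cor-pair}(a), every entry $z$ of the list of colour $j$ satisfies
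$$
\eps(\gamma,z)=\begin{cases}
-\frac12C_{ij}&\text{if $z$ stands to the left of $ba$},\\
\phantom{-}0&\text{if $z$ is $z_b$ or $z_a$},\\
\phantom{-}\frac12C_{ij}&\text{if $z$ stands to the right of $ba$}.
\end{cases}
$$
Here the first entry of each list counts as left, and the last as right. Taking differences, we see that $\eps(\gamma,\beta_W(u))$ is $1$ for the two neighbours of $\gamma$ in row $i$, and $0$ on the rest of that row. On a row $j\ne i$ it is $0$ or $C_{ij}\le0$. On the top and bottom sides it is $\le0$ by Corollary~\ref{cor-pair}(b). So the mutation~\eqref{mut} negates $\gamma$, adds $\gamma$ to its two neighbours, and changes nothing else. Exchanging $z_b$ and $z_a$ in~\eqref{list} has exactly the same effect.

\smallskip
\emph{Step 2: the flips.} Any total order on $B\times A$ that refines the product order prescribes a sequence of adjacent swaps leading from $BA$ to $AB$. Take the blocks in the order $B^1\times A^1$, $B^2\times A^1$, $B^1\times A^2$, $B^2\times A^2$, as in Figure~\ref{fig-Dehn}. Within a block, sort the pairs by the sum of their two abscissas, and break ties lexicographically.

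Fix a block, and let $b$ and $a$ be the $g$-th and the $h$-th smallest arrows of colour $i$ in its two factors. Then $1\le g\le m-i$ and $1\le h\le i$, and the sum of the abscissas is
$$
\Big(g-\frac{m-i+1}2\Big)+\Big(h-\frac{i+1}2\Big)=g+h-\frac m2-1.
$$
When $b$ meets $a$, it has been passed by $h-1$ letters of its colour from this block. So the vertex between them lies $h-g$ places to the right of the diagonal being flipped. These mutations occur in the order of increasing $g+h$, and hence form the flip~\eqref{flip}.

By Step 1 and~\eqref{mut}, the final basis is $\beta_{AB}$, and $\Phi$ is conjugation by the product of the factors of $G$ in the order just chosen. Both this order and the one defining $G$ refine the product order. They can therefore disagree only on pairs $(b,a)$, $(b',a')$ with $b<b'$ and $a>a'$. For such pairs, of colours $i$ and $j$,
\begin{equation}
\label{commute}
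\eps\big((f_b,e_a),(f_{b'},e_{a'})\big)=\tfrac12C_{ij}-\tfrac12C_{ij}=0,
\end{equation}
so the corresponding factors commute. Thus $\Phi=\Ad_G$.

\smallskip
\emph{Step 3: the final basis.} For $W=AB$ the differences of~\eqref{list} are
$$
(k_i',l_i),\quad (0,u),\quad (l_i-k_i',\,r_i-k_i),\quad (u',0),\quad (r_i,k_i),
$$
where $u$ runs forwards through the mutable vertices of the $E_i$-row, and $u'$ runs backwards through those of the $F_i$-row. By~\eqref{tau}, these are the images under $\tau$ of
$$
(l_i,0),\quad (u,0),\quad (r_i,l_i),\quad (0,u'),\quad (0,r_i),
$$
which is the path that $\sigma$ sends to the $i$-th row. On the vertices of $Np_1$ and $Sp_2$, both $\sigma$ and $\tau$ exchange the two components.
\end{proof}

\section{Factorization of the quasi $R$-matrix}
\label{sect-factor}

\begin{theorem}
\label{thm-factor}
With all products increasing from left to right,
$$
(\iota\otimes\iota)\,\bar\Rc=\prod_{a\in A}\ \prod_{b\in B_{i(a)}}\Psi\big(X_{e_a}\otimes X_{f_b}\big).
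$$
\end{theorem}

\begin{proof}
We first show that
\begin{equation}
\label{Ber}
(\iota\otimes1)\,\bar\Rc=\prod_{a\in A}\Psi\big(-w_aF_{i(a)}\big)
\end{equation}
in $\Dc_n\otimes U^-$, completed with respect to the degree in $U^-$. We omit the tensor signs, so the $w_a$ commute with the $F_j$ and the $\partial_i$.

Write $\Psi(z)=\sum c_kz^k$. Then $(q^{2k}-1)c_k=qc_{k-1}$ by~\eqref{Psi}, and $\partial_i(F_i^k)=\frac{q^{2k}-1}{q^2-1}F_i^{k-1}$ by~\eqref{Leibniz}. Hence
$$
\partial_i\Psi(-w_aF_j)=-\delta_{ij}\,\frac{w_a}{q-q^{-1}}\,\Psi(-w_aF_j).
$$
Let $\Pi$ be the right side of~\eqref{Ber}. The rule~\eqref{Leibniz} gives
$$
\partial_i\Pi=-\frac1{q-q^{-1}}\sum_{a\in A_i}\ \prod_{a'<a}\Psi\big(-q^{C_{i,i(a')}}w_{a'}F_{i(a')}\big)\cdot w_a\cdot\prod_{a'\ge a}\Psi\big(-w_{a'}F_{i(a')}\big).
$$
By~\eqref{Feigin}, moving $w_a$ to the front removes all the factors $q^{C_{i,i(a')}}$. Therefore
$$
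\partial_i\Pi=-\frac{\iota(E_i)}{q-q^{-1}}\,\Pi .
$$
By~\eqref{ode}, the left side of~\eqref{Ber} satisfies the same equations, and both sides have constant term $1$. If they differed, the lowest term of the difference would have positive degree and be annihilated by all $\partial_i$, contrary to Theorem~\ref{thm-L}. This proves~\eqref{Ber}.

Now apply $\iota$ to the second factor. For $a\in A_i$ we have $-w_a\otimes\iota(F_i)=\sum_{b\in B_i}u_b$, where $u_b=X_{e_a}\otimes X_{f_b}$. By Corollary~\ref{cor-pair}(a), $u_{b'}u_b=q^2u_bu_{b'}$ for $b<b'$. So~\eqref{Psi} splits each factor of~\eqref{Ber} as claimed.
\end{proof}

\section{Comparison with the earlier formulas}
\label{sect-compare}

In the notation of~\cite{SS19}, the $E_i$-row is $\mathrm V_{i,-i},\dots,\mathrm V_{i,i}$, and the $F_{m-i}$-row is $\Lambda_{i,-i},\dots,\Lambda_{i,i}$. Within a row only consecutive vertices are joined by an arrow. So if $a$ has tail $\mathrm V_{i,r}$, then
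$$
X_{e_a}=q^{i+r}\,\mathrm V_{i,-i}\cdots\mathrm V_{i,r},\qquad X_{k_i}=q^{2i}\,\mathrm V_{i,-i}\cdots\mathrm V_{i,i},
$$
and likewise for the $F$-rows. Thus $\iota$ is the map of~\cite[Theorem~4.4]{SS19}. The product in Theorem~\ref{thm-factor} has the same $\sum_i2i\cdot2(m-i)=4\binom{n+2}3$ factors as that of~\cite[Theorem~8.7]{SS19}.

For $n=1$, the monomials $X_{e_a}$ are $X_1$ and $qX_1X_2$, and the monomials $X_{f_b}$ are $X_3$ and $qX_3X_4$. Theorem~\ref{thm-factor} then becomes Faddeev's formula~\cite{Fad99}:
\begin{multline*}
\bar\Rc=\Psi(X_1\otimes X_3)\,\Psi(X_1\otimes qX_3X_4)\\
\cdot\Psi(qX_1X_2\otimes X_3)\,\Psi(qX_1X_2\otimes qX_3X_4).
\end{multline*}

\end{document}
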